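# Defect Unbinding in a Lattice Model for Spatio-Temporal Chaos: Infinite Lines and Loop Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trajectories of defects that are created and annihilated in pairs join into lines in space-time. Simulations of defect chaos, and of a lattice model of diffusing defects, have shown broad distributions of closed loops, which were interpreted as a sign of unbinding. For the lattice model, taken with detailed balance, we prove that the defects form infinite lines. The fraction of defects on such lines tends to one both for small and for large creation rates. We also prove that at every creation rate the closed loops have an infinite moment. This rules out exponential decay in both size and duration, and gives the inequality $4/\beta+1/\gamma\ge1$ for the corresponding exponents.

---

In two-dimensional equilibrium systems, order can be destroyed by the unbinding of defect pairs [1]. Patterns far from equilibrium contain similar defects, but in general they have no free energy from which a binding energy could be obtained. If unbinding is to be defined for them, it has to be read off from the motion of the defects.

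The number of defects in a chaotic pattern is described well by a model of random creation and annihilation [2]. Granzow and Riecke [3] went on to follow the trajectories and to join them into loops in space-time. In simulations of parametrically driven waves, the cumulative distributions of the number of pairs, the size and the duration of the loops became algebraic when the stripe order broke down. A lattice model of random walkers gave similar exponents, $\alpha=1.6$, $\beta=2.9$ and $\gamma=2.4$, and the authors proposed treating it analytically. Broad loop distributions were later found in the complex Ginzburg-Landau equation and in convection experiments [4]. Such data cannot decide whether all lines eventually close, and we know of no proof that the tails are slower than exponential.

For vortices in three-dimensional random fields, infinite lines are expected from simulations and field theory [5,6]. For the interchange process, infinite cycles were established in dimensions $d\ge5$ by Elboim and Sly [7]. Very recently Klippel [8] reached $d\ge3$, building on a proof of order in the Heisenberg ferromagnet [9]. In that process, lines fill a fixed lattice and are exchanged at independent times. Defect lines, by contrast, form a network that is generated by the dynamics. It is almost empty at small creation rates, and charge conservation correlates it over long times.

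In this Letter we prove that the defect lines are nevertheless infinite. The mechanism is simple. Defects of equal charge that diffuse through the same region could just as well have exchanged their trajectories. A finite loop that passes such a region together with many escaping lines is therefore unlikely to have avoided being spliced into one of them. In a dilute two-dimensional gas these regions are abundant, because a defect wanders among many others before it hits one.

We consider defects of charge $\pm1$ on $\mathbb Z^2$. A time step consists of three operations.

(i) Each defect independently stays put or moves to one of the four neighboring sites, each with probability $1/5$.

(ii) On each site as many opposite pairs as possible annihilate, with partners chosen uniformly. A site of net charge $q$ is left with $|q|$ *survivors*.

(iii) On that site $k\ge0$ new pairs are created with probability
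$$\pi_{|q|}(k)\propto \frac{p^k}{k!\,(k+|q|)!}.\tag{1}$$

An empty site thus produces a pair with probability $p+O(p^2)$. This is the model described in [3], except that creation on occupied sites and multiple creation are fixed by (1) so as to give detailed balance. Indeed, let all occupation numbers $n^\pm$ be independent Poisson variables of mean $\rho=\sqrt p$. Operation (i) is reversible for this law. Since (1) is the law of $\min(n^+,n^-)$ given $q$, operations (ii) and (iii) are time reverses of each other. We work in this stationary state. Given the survivors at one time, past and future are independent and have mirror-image laws. The history is ergodic under spatial shifts, since it is generated from independent variables attached to the sites.

We orient positive trajectories forward in time and negative ones backward, and join them where pairs are created or annihilated. Let $\theta(p)$ be the fraction of the defects present at a given time that lie on infinite lines. Our main result is
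$$\lim_{p\to0}\theta(p)=\lim_{p\to\infty}\theta(p)=1.\tag{2}$$
In particular, infinite lines exist with probability one for all sufficiently small and all sufficiently large $p$.

For a closed loop let $\Delta r=\max(\Delta x,\Delta y)$ be its spatial extent and $\Delta t$ its duration. Let $\langle\cdot\rangle$ be the average in which each closed loop counts once. Our second result is
$$\langle\Delta t\,\Delta r^{4+\epsilon}\rangle=\infty\qquad\text{for all }p>0,\ \epsilon>0.\tag{3}$$

The proof of (2) combines an inequality for randomly wired graphs, a geometric estimate, and the construction of such a graph inside the defect dynamics. Below, $c$ and $C$ denote positive constants whose values may change from line to line.

We begin with the graphs. Take a finite directed multigraph with a boundary vertex $\partial$, in which every other vertex $v$ has $d_v$ incoming and $d_v$ outgoing edges. Isolated vertices are dropped. A *wiring* matches incoming to outgoing edges at each $v\ne\partial$. It splits the edges into closed loops and paths from $\partial$ to $\partial$. Let $K$ be the set of edges on the paths. Write $e_0$ and $e_1$ for the tail and head of an edge $e$. For a set $H$ of edges and a function with $f(\partial)=0$, put
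$$\mathcal E_H(f)=\sum_{e\in H}\big(f(e_1)-f(e_0)\big)^2 .$$

*For a uniformly random wiring, any set $A$ of $m$ edges and any $W>0$,*
$$\mathbb P\Big(A\cap K=\emptyset\ \text{ and }\ \Big(\sum_{e\in A}|f(e_0)|\Big)^2\le W\mathcal E_K(f)\ \text{ for all }f\Big)\le\Big(\frac{11W}{m}\Big)^{m/2}.\tag{4}$$
By reversing all edges, the same holds with $e_1$ in place of $e_0$.

The proof uses an idea from [8,9]: once the other closed loops are known, a line has the hitting probabilities of a Markov walk. In the present setting this follows by counting. Let $\mathcal L$ be the diagonal matrix of the $d_v$ minus the adjacency matrix of the vertices other than $\partial$. The BEST and matrix-tree theorems [10] give the number of wirings without closed loops as $\det\mathcal L\prod_v(d_v-1)!$.

Join an edge $w\to\partial$ to an edge $\partial\to v$. This destroys exactly those loop-free wirings in which the path starting with $\partial\to v$ ends with $w\to\partial$. It also multiplies $\det\mathcal L$ by $1-\mathcal L^{-1}(v,w)$. In a uniform loop-free wiring that connection therefore has probability $\mathcal L^{-1}(v,w)$. More generally, mark $\mu(w)$ of the edges $w\to\partial$ as targets. A path entering at $v$ then ends in a target with probability
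$$u(v)=(\mathcal L^{-1}\mu)(v).\tag{5}$$
Since in-degrees equal out-degrees, the full edge set $H$ satisfies
$$\sum_w\mu(w)u(w)=u\cdot\mathcal Lu=\tfrac12\mathcal E_H(u).\tag{6}$$

To prove (4) we may assume that no edge of $A$ touches $\partial$. Cut each $e\in A$ into a target $e_0\to\partial$ and a source $\partial\to e_1$. Reveal all closed loops of the cut graph, and then reveal the paths from the sources one at a time. On the event in (4) every one of these paths ends in a target.

Suppose that this has happened so far and that $j$ sources remain. The unrevealed edges form a graph $H$ with a uniform loop-free wiring, so (5) and (6) apply to the remaining targets. On the event in (4) we have $K\subset H$. Taking $f=u$ gives $(\mathcal E_H(u)/2)^2\le W\mathcal E_H(u)$, that is, $\mathcal E_H(u)\le4W$. Each source contributes $u(e_1)^2$ to $\mathcal E_H(u)$, so one of them has $u(e_1)\le(4W/j)^{1/2}$.

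The function $u$ is determined by what has been revealed. We follow such a source next, and if there is none the event has failed. The probability that all $m$ steps succeed is at most $(4W)^{m/2}/\sqrt{m!}$, which gives (4).

To use (4) we have to find closed edges that are well connected to the boundary through $K$. This is the purpose of the geometric estimate. It uses binary trees as in [11], but selects points that are accessible from outside, in the spirit of [12].

Call a finite set of sites of $\mathbb Z^3$ *bad* and the other sites *good*. Call the third axis vertical. Fix a large integer $\ell\ge16$ and divide $\mathbb Z^3$ into nested cubic blocks of side $\ell^n$, where $n$ is the level. Two of the $\ell^3$ children of a block are *apart* if their positions differ by at least two child widths in a horizontal direction. A block of positive level is bad if it has two bad children that are apart, and good otherwise. In a good block all bad children lie in a *shaft* of $2\times2$ vertical columns of children. We fix such a shaft and call the children outside it *usable*.

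An *$n$-tree* in a block of level $n$ is the site itself if $n=0$. Otherwise it is the union of two $(n-1)$-trees in children that are apart, so it has $2^n$ sites. Let $O_n$ be the block of level $n$ that contains the origin. An $n$-tree is *central* if it lies in a child of $O_{n+1}$. By induction there are at most $\ell^{6\cdot2^n}$ central $n$-trees. The origin is *clear* if no $O_n$ has a bad child.

For $f$ of finite support, let $\mathcal D_\Omega(f)$ be the sum of $(f(v)-f(w))^2$ over the bonds between good sites of $\Omega$, and let $\mathcal D=\mathcal D_{\mathbb Z^3}$.

*If the origin is clear, then*
$$f(0)^2\le C\,\mathcal D(f)\quad\text{for all }f.\tag{7}$$
*Otherwise there is a central $n$-tree $S$ of bad sites, each $v\in S$ having a good neighbor $v'$, such that*
$$\Big(\sum_{v\in S}|f(v')|\Big)^2\le C\,2^n\,\mathcal D(f)\quad\text{for all }f.\tag{8}$$

To see this, define $f_Q$ for a good block $Q$ as the mean of $f_U$ over its usable children $U$, starting from $f$ at level $0$. For adjacent good blocks of level $n$ we claim that
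$$|f_Q-f_{Q'}|^2\le4^{-n}\mathcal D_{Q\cup Q'}(f).\tag{9}$$
This is obvious for $n=0$. For the induction, note that the children of two adjacent blocks remain connected when one shaft is removed from each. Moreover, remaining children at bounded distance are joined by paths of bounded length.

Fill the shafts with the value at a nearest usable child of the same block and horizontal layer. This increases the sum of squared differences between adjacent children by at most a factor independent of $\ell$. The Poincaré inequality on an $\ell\times\ell\times2\ell$ box then gives
$$|f_Q-f_{Q'}|^2\le\frac{C_0}{\ell}\sum|f_U-f_{U'}|^2,$$
where the sum runs over adjacent usable children and $C_0$ is independent of $\ell$. Each bond lies in at most six of the sets $U\cup U'$. Hence (9) follows if $\ell\ge24C_0$, and we fix $\ell$ accordingly.

Let $\Omega$ consist of one or two blocks of level $n+1$, including a good block $Q$. Let $U$ be a good block of level $n$ that is joined to the usable children of $Q$ by a chain of good blocks in $\Omega$. Summing (9) along chains gives
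$$|f_U-f_Q|\le2\ell^3\,2^{-n}\mathcal D_\Omega(f)^{1/2}.\tag{10}$$
If the origin is clear, this applies to all pairs $O_n,O_{n+1}$. Since $f_{O_n}\to0$, we obtain (7).

Otherwise take the largest $n$ for which $O_{n+1}$ has a bad child. It exists because the bad set is finite, and $O_{n+1}$ is good. Walk from its usable children until a bad child $Q$ is first met, and let $Q'$ be the preceding block. By (10), $|f_{Q'}|\le C2^{-n}\mathcal D(f)^{1/2}$.

We now descend from this pair. Consider the good children in $Q\cup Q'$ that are chained to the usable children of $Q'$. Among the bad children of $Q$ adjacent to them, two must be apart. If not, these would all lie in one shaft. Every child of $Q$ outside that shaft could then be reached without meeting a bad one, and $Q$ would be good.

We thus obtain two new pairs, each consisting of a bad block and an adjacent good block to which (10) applies. Repeating this down to level $0$ produces $S$ and the neighbors $v'$. At level $j+1$ there are $2^{n-j-1}$ pairs, each leading to $2^{j+1}$ sites of $S$, and each bond belongs to at most six pairs. By (10) and the Cauchy-Schwarz inequality, the step from level $j+1$ to level $j$ contributes at most
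$$2^{j+1}\cdot2\ell^3\,2^{-j}\big(6\cdot2^{n-j-1}\mathcal D(f)\big)^{1/2}=C\,2^{(n-j)/2}\mathcal D(f)^{1/2}$$
to $\sum_v|f(v')|$. Summing over $j$ and adding $2^n|f_{Q'}|$ gives (8).

We next locate a uniformly wired graph inside the defect dynamics. Its vertices, which we call *hubs*, are indexed by sites of $\mathbb Z^3$. Its edges are the pieces of defect line between hubs. Certain edges between neighboring hubs are singled out as *links*, and all links on one bond have the same orientation. The construction involves a large parameter $M$ and a length $a$ with $\rho a^2\le M$. A site is *thin* if one of its six bonds carries fewer than $b=M^{1/8}$ links. In both limits we shall have
$$\mathbb P(v\text{ is thin})\le CM^{-1/4},\qquad \mathbb E\,d_v^2\le CM^2.\tag{11}$$

It is convenient to generate the dynamics from independent variables at each site and time. One of them determines $k$ through the quantiles of (1). For each sign there is a list of steps, used first by the survivors in random order and then by the new defects. Finally there is the choice of annihilation partners and of the order of the survivors. The numbers of defects making each step do not depend on this last choice.

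For large $p$ take $M=\rho$ and $a=1$, and let every space-time site be a hub. The last choice is then a uniform matching at each hub. If the positive arrivals are in the majority, for example, they are matched to the negative arrivals and to the places of the survivors in the list.

The vertical links from $(x,t)$ are the survivors that stay put. The links from $(x,t)$ to $(x+\hat e,t)$, for a basis vector $\hat e$, are the pairs created at $(x,t-1)$ whose negative member stays and whose positive member steps by $\hat e$. Except with probability $O(\rho^{-1/4})$ we have $k\ge\rho/2$ and $|q|\ge\rho^{1/4}$. The degree $d_v$ is at most the number of arrivals. This gives (11).

For small $p$, which is the regime of [3], the hubs have to be extended objects. Fix $M$ and put $a=\lfloor(M/\rho)^{1/2}\rfloor$. Tile the plane by squares of side $3a$, and call the central $a\times a$ part of each its core. To the site $(i_1,i_2,i_3)$ assign the *box* formed by the square $(i_1,i_2)$ and the time interval $[2sa^2,(2s+1)a^2]$, where $s=i_1+i_2+i_3$. Neighboring sites then correspond to equal or adjacent squares, separated by a time $a^2$.

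Let $g(x,y)$ be the probability that a free walk goes from $x$ to $y$ in $a^2$ steps without leaving the square. For $x$ and $y$ in the core, the standard lower bound for the killed walk is $g(x,y)\ge c_0/a^2$. Consider a positive defect that runs through the whole box from such an $x$ to such a $y$ without sharing a site with any other defect. We *select* its segment with probability $c_0/(a^2g(x,y))$, independently of all other choices.

Condition on the starting points $x_1,\dots,x_d$ and the end points $y_1,\dots,y_d$ of the selected segments in finitely many boxes, and on everything outside these segments. In each box the segments may be replaced by any disjoint paths between the same two sets of points that avoid the other defects. This changes neither the number of steps nor the number of singly occupied sites. The probability of the configuration therefore changes only through the selection factors.

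Since $g(x,y)$ is proportional to the number of paths from $x$ to $y$, the boxes are conditionally independent, and a matching $\sigma$ has probability proportional to the following weight $w(\sigma)$. It is the probability that independent, uniformly chosen paths in the box from $x_i$ to $y_{\sigma(i)}$ avoid each other and all other defects. We declare the box a hub with probability
$$\min_{\sigma'}w(\sigma')\big/w(\sigma).$$
Given also these decisions, the matchings in the hubs are independent and exactly uniform. A link is a defect that is selected in two neighboring hubs and, in between, stays alone and within their squares.

To check (11), start at the beginning of a box. Give every existing defect, and every defect that might be created later, an independent path that continues after its annihilation. The potential pairs can be drawn independently from $\pi_0$, which stochastically dominates every $\pi_j$ and has mean at most $p$. Within $3a^2$ steps a given initial path meets on average at most $(2\rho+6pa^2)\,r$ others. Here $r$ is the mean number of distinct sites visited in this time by the difference of two walks. Planar walks are recurrent, so $r=o(a^2)$, and the bound tends to zero as $p\to0$ at fixed $M$.

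With probability $1-o(1)$ the selected segments are therefore those that would be selected among the free paths. For free paths their number $d$ is Poisson with bounded mean, $\sigma$ is uniform, and the segments are independent and uniform given their ends. They meet another path with probability $o(1)$. Hence the average of $1-w$ over all $d!$ matchings tends to zero in probability. It follows that $\min w\to1$, and the box is a hub with probability $1-o(1)$.

The number of free paths that qualify as links on a given bond is Poisson with mean at least $cM$. The degree $d_v$ is at most the number of positive defects initially in the core. Thus (11) holds for all $p$ below a threshold that depends on $M$.

Thin sites are rare, but they are not independent. We claim that in both regimes
$$\mathbb P(\text{some central tree has at least half of its sites thin})\to0\qquad(M\to\infty).\tag{12}$$
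This is where it matters that the branches of a tree are separated in space.

Take two blocks of level $n$ that are apart, with $L=\ell^n$ large. Their thin sites are determined by the numbers of defects making each step, and by the local random choices, in two regions $R_1$ and $R_2$. These regions have spatial diameter at most $CLa$ and lie in a common time interval of length $CLa^2$. They are on opposite sides of a lattice line, at distance at least $cLa$ from it.

Generate the history from the start of this interval. Redrawing all variables on the side of $R_2$, including the initial occupation, gives a history $\xi_1$. Redrawing those on the side of $R_1$ gives $\xi_2$. These two histories are independent, and each has the original law.

Compare $\xi_1$ with the original on the side of $R_1$. Call $|n^+-n_1^+|+|n^--n_1^-|$ the number of excess defects on a site. The ratios
$$\frac{\pi_{j+1}(k)}{\pi_j(k)}\propto\frac1{k+j+1},\qquad\frac{\pi_{j+1}(k-1)}{\pi_j(k)}\propto k$$
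are monotone in $k$. Raising $|q|$ by one therefore lowers the value of $k$ at a given quantile by $0$ or $1$. So after (iii) the excess equals $|q-q_1|$, and (ii) and (iii) together never increase it. In (i) the excess defects take independent steps. As in [13], they are dominated by random walks, which here enter across the line and are removed when they recross it.

Count all defects of both histories on the far side as excess, which gives a mean of $4\rho$ per site. By the maximum principle for the discrete heat equation, the mean density of the dominating walks is at most $4\rho$ times the probability of reaching the line in the available time. Within distance $Ca$ of $R_1$ this is at most $C\rho e^{-cL}$. A walk that touches $R_1$ remains this close for $a^2$ steps with probability at least $1/2$.

Summing the density over the enlarged region and dividing by $a^2/2$ bounds the probability that any walk touches $R_1$. The same applies to $\xi_2$ and $R_2$. The thin sites of the two blocks are thus independent up to an error in total variation of
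$$\varepsilon_n\le CML^3e^{-cL}.\tag{13}$$

Let $X_n\le2^n$ be the largest number of thin sites on an $n$-tree in a given block, and put $Z_n=\mathbb E\,e^{X_n}$. Summing over pairs of children gives
$$Z_{n+1}\le\ell^6\big(Z_n^2+e^{2^{n+1}}\varepsilon_n\big).$$
Let $n_0$ be the least integer with $\ell^{n_0}\ge(\ln M)^2$. Then $2^{n_0}\le2(\ln M)^{1/2}$, and for large $M$ the bound (11) gives $Z_{n_0}\le2$. For $n\ge n_0$, (13) gives $e^{2^{n+1}}\varepsilon_n\le1\le Z_n^2$. Therefore
$$Z_n\le(4\ell^6)^{2^{n-n_0}}\le e^{2^n/4},\qquad \mathbb P(X_n\ge2^{n-1})\le e^{-2^n/4}.$$
Central trees with $n<n_0$ lie in $O_{n_0}$, which contains a thin site with probability at most $C(\ln M)^6M^{-1/4}$. Adding $\ell^3\sum_{n\ge n_0}e^{-2^n/4}$ proves (12).

We can now prove (2). Take a finite set $\Lambda\subset\mathbb Z^3$ containing the origin, and form the graph of the hubs in $\Lambda$. Pieces of line that lead to other hubs, or that continue forever without meeting a hub, are attached to $\partial$. Under the conditioning described above, the graph and its links are fixed and the wiring is uniform.

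Call a site of $\Lambda$ *depleted* if it is not thin and, on one of its bonds, more than half of the links are outside $K$. Let the bad sites be the thin and the depleted sites of $\Lambda$. A bond between two good sites, or between a good and a depleted site, carries at least $b/2$ edges of $K$ unless it lies entirely outside $\Lambda$. For $f$ vanishing outside $\Lambda$, the sum of the squared differences over all such bonds is therefore at most $2\mathcal E_K(f)/b$.

Suppose that the origin is not clear and that the event in (12) does not occur. Then at least half of the sites of the tree $S$ in (8) are depleted. Using $|f(v)|\le|f(v')|+|f(v)-f(v')|$, we find
$$\Big(\sum_{v\in S\text{ depleted}}|f(v)|\Big)^2\le W\mathcal E_K(f),\qquad W=\frac{C2^n}{b}.$$
For each depleted site choose a bond responsible for its depletion. There are $m\ge2^n/4$ of these sites at which the chosen bonds are all outgoing, or all incoming. For a given $S$ there are at most $7^{2^n}$ ways to specify such sites and bonds.

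Fix a specification and pick one link uniformly from each of its $m$ bonds. If the specification is realized, all picked links lie outside $K$ with probability at least $2^{-m}$. By (4), its probability is at most
$$2^m(11W/m)^{m/2}\le(C/b)^{2^n/8}$$
for large $b$. The sum over all central trees and specifications is at most
$$\sum_{n\ge0}\big[7\ell^6(C/b)^{1/8}\big]^{2^n},$$
which tends to zero as $M\to\infty$. Together with (12), this shows that the origin is clear with probability tending to one, uniformly in $\Lambda$.

By (7), and by (4) with $m=1$, the probability that the origin is clear and a given edge leaving it lies outside $K$ is at most $Cb^{-1/2}$. We combine this with the second bound in (11) and the Cauchy-Schwarz inequality. The mean number of passages through the hub at the origin that lie outside $K$ is then at most $M\eta(M)$, where $\eta(M)\to0$ as $M\to\infty$. Every closed loop meets only finitely many hubs. Letting $\Lambda$ increase to $\mathbb Z^3$, we obtain the same bound for the passages that lie on closed loops of the infinite system.

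For large $p$ every defect passes a hub at the next time step, so $1-\theta\le\eta(\rho)\to0$.

For small $p$, a free positive path is selected in each period $2a^2$ with conditional probability at least $c$. Of the positive defects present at time $0$, all but a fraction $(1-c)^J+o(1)$ therefore pass a hub during the next $J$ periods. By translation invariance, those that do so and lie on closed loops number at most $JM\eta(M)$ per square on average. The mean number of positive defects per square exceeds $M$. Using the symmetry between the two charges, we obtain
$$\limsup_{p\to0}\,(1-\theta)\le(1-c)^J+J\eta(M).$$
Letting first $M$ and then $J$ tend to infinity completes the proof of (2).

We turn to the closed loops, with $p$ now arbitrary. Follow the line of a survivor at time $0$ into the future until it returns to a survivor at time $0$, which necessarily has the opposite charge. We call this piece a future arc, and define past arcs in the same way.

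All arcs are finite. Suppose otherwise. By ergodicity and charge symmetry there would then be survivors of both signs with infinite future arcs. Any two given opposite survivors annihilate each other with positive probability. It suffices that one walks to the other, that no pairs are created nearby, and that the nearby defects avoid both, which excludes at most two of their five moves. By time reversal, the two were created together with positive probability, independently of the future.

There would thus be infinite lines with a unique earliest point. Let every defect on such a line send, at each time, a unit mass to that point. The mean mass sent per space-time site is at most $2\rho$, while the mean mass received is infinite. Translation invariance makes these two means equal, which is a contradiction.

The future arcs therefore match the positive to the negative survivors. Let $N(x,y)$ be the number of future arcs from positive survivors at $x$ to negative ones at $x+y$, and put $h(y)=\mathbb E\,N(0,y)$. With $|y|$ the maximum norm,
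$$\sum_y|y|\,h(y)=\infty.\tag{14}$$
This is a lattice form of a theorem on Poisson matchings [14], and it has a short direct proof. For a smooth $\varphi\ne0$ of compact support,
$$\frac1R\sum_xq(x)\,\varphi\Big(\frac xR\Big)=\sum_y\frac1R\sum_xN(x,y)\Big[\varphi\Big(\frac xR\Big)-\varphi\Big(\frac{x+y}R\Big)\Big].$$
As $R\to\infty$, the left side converges in law to a Gaussian of variance $2\rho\int\varphi^2$. By the ergodic theorem, the term with given $y$ on the right tends in $L^1$ to $-h(y)\int y\cdot\nabla\varphi=0$. Its $L^1$ norm is at most $C|y|h(y)$. If the sum in (14) were finite, the right side would tend to zero, which is impossible.

Given the survivors, let $P_{ij}$ be the probability that a positive survivor $i$ and a negative survivor $j$ are joined by a future arc. The past is an independent mirror copy of the future. With probability $P_{ij}^2$ the two are therefore joined by both a future and a past arc, which together form a closed loop. The mean number of pairs with $i$ at $0$ and $j$ at $y$ is at most $\rho^2$. By the Cauchy-Schwarz inequality, the mean number $F(y)$ of such loops through $0$ and $y$ is at least $h(y)^2/\rho^2$. A second application gives
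$$\Big(\sum_y|y|\,h(y)\Big)^2\le\rho^2\sum_y|y|^{4+\epsilon}F(y)\ \sum_{y\ne0}|y|^{-2-\epsilon}.$$
By (14), $\sum_y|y|^{4+\epsilon}F(y)$ diverges. A loop can be counted in this way at no more than $\Delta t$ different times, always with $|y|\le\Delta r$. The number of loops per site and time step is finite, so (3) follows.

Suppose that the cumulative distributions of $\Delta r$ and $\Delta t$ are bounded by power laws with exponents $\beta$ and $\gamma$. Hölder's inequality and (3) then force
$$\frac4\beta+\frac1\gamma\ge1.\tag{15}$$
In particular, the two distributions cannot both decay exponentially, however small the creation rate.

In conclusion, we have shown that randomly created, diffusing and annihilating defects unbind in a strict sense. Their trajectories chain into infinite lines, and in the dilute and dense limits these lines carry almost all defects present at a given time. Since all arcs are finite, each infinite line contains infinitely many pairs and is unbounded in space. The closed loops that coexist with them have broad distributions at every creation rate.

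Several questions remain. The proof of (2) leaves out an intermediate range of $p$, and it gives no numerical threshold that could be compared with the rates used in [3]. It relies on the creation rule (1) and makes no statement about the Ginzburg-Landau equations. The inequality (15) is satisfied by the measured exponents but does not determine them. Random-walk statistics of the lines, as for vortices [5,6], would suggest $\alpha=3/2$ and $\beta=\gamma=3$, and we have not proved these values.

Granzow and Riecke also asked what kind of attraction between the defects would restore exponential decay. The derivation of (3) constrains the answer. Apart from the symmetries, ergodicity and finite moments of the occupation numbers, it uses only three properties: detailed balance, the possibility that any two opposite defects annihilate each other, and charge fluctuations of central-limit size. A Markov model with exponentially bound loops has to give up at least one of them.
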